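\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hR}{{\widehat R}{}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}
\title[Natural and minimal-fine sweeping]{A short proof that natural and
minimal-fine sweeping coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Kadiri and Fuglede proved that the natural topology and the minimal-fine
topology lead to the same sweeping on every subset of the Riesz-Martin space of
a fine domain in $\RR^n$ ($n\ge2$). We give a short proof, which also yields
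their integral representation of swept functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fine potential theory, founded by Fuglede \cite{F1}, replaces the open sets of
classical potential theory by the sets which are open in Cartan's fine topology.
For a fine domain $U$, El Kadiri \cite{El1} showed that the cone $\cS(U)$ of
nonnegative finely superharmonic functions has a compact base in its natural
topology. From this base El Kadiri and Fuglede \cite{EF1} constructed the
Riesz-Martin space $\overline U=U\cup\Delta(U)$ and its kernel $K$, and they
carried over Na{\"\i}m's notion of minimal thinness \cite{Na}.

To sweep a function $u\in\cS(U)$ on a set $A\subset\overline U$, one considers
the functions in $\cS(U)$ which majorize $u$ on $A\cap U$ and near
$A\cap\Delta(U)$. The word `near' may refer either to the natural topology or to
the minimal-fine topology. The main result of \cite{EF2}, Theorem 3.17 there,
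says that the outcome is the same. Its proof, the only earlier one known to us,
begins by developing a calculus of sweeping on subsets of $\overline U$, with
Perron families, invariant functions, and convergence theorems in the set and in
the function. Poles of minimal functions are then found by Zorn's lemma. Next, an
integral representation is established for boundary sets of compact,
$K_\sigma$, $G_\delta$ and arbitrary type in turn. Finally, part of the calculus
is repeated for the minimal-fine topology.

We show that these steps can be dispensed with. Write $u=K\mu$. In Theorem
\ref{main} both swept functions are squeezed between two copies of one explicit
integral. The lower estimate is close to the definition of minimal thinness. For
the upper estimate we enclose $A\cap\Delta(U)$ in an open set of almost the same
measure, and cut from it a neighborhood of $A\cap\Delta(U)$ on which the
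remaining part of $\mu$ has a small sweeping (Proposition \ref{small}). All sets
$A$ are treated at once, and sweeping is only ever computed on subsets of $U$.
The integral representation of \cite{EF2} comes out as Corollary \ref{integral}.

No result proved in \cite{EF2} is assumed, but some ideas are shared with that
paper. Lemma \ref{cone} corresponds to the case of subsets of $U$ in
\cite[Propositions 2.13 and 2.14 (iii)]{EF2}. We keep the approximation by
potentials and the use of extreme points from there, and we locate the
representing measure by the symmetry of sweeping. Measurable hulls and our lower
estimate also occur in \cite[Section 3]{EF2}. The removal of a polar set in Lemma
\ref{vanish} follows \cite[Lemma 2.2]{EF1}. For Euclidean domains, reduction on
boundary sets and its link with the representing measure go back to Martin
\cite{Ma}; see \cite[Chapter 8]{AG} and \cite[Chapter 1.XII]{Do}.

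\medskip
{\bf Notations}: Let $\Omega\subset\RR^n$, $n\ge2$, be a Green domain and
$U\subset\Omega$ a fine domain. We keep the standing hypothesis under which
$\overline U$ is constructed in \cite{EF1}: $U$ is regular, that is,
$\complement U=\Omega\setminus U$ is thin at none of its points. The Green kernels
are $G_\Omega$ and $G_U$, and $\eps_x^F$ is the Dirac measure at $x$ swept on $F$
relative to $\Omega$. Fix a naturally compact, metrizable base $B=\{\Phi=1\}$ of
$\cS(U)$, with $\Phi$ linear and continuous. A point $y\in U$ is identified with
$G_U(.,y)/\Phi(G_U(.,y))\in B$. Then $\overline U$ is the closure of $U$ in $B$,
and $\Delta(U)=\overline U\setminus U$. We write $K_Y=K(.,Y)$ for the point
$Y\in\overline U$ viewed as a function on $U$. The set of $Y\in\Delta(U)$ which
are extreme in $B$ is $\Delta_1(U)$. A bar denotes natural closure. Measures on
$\overline U$ are finite positive Borel measures, and $K\mu=\int K_Y\,d\mu(Y)$.
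The abbreviation q.e.\ means `off a polar set'. Statements in \cite{EF1} and
\cite{EF2} are numbered as in the arXiv versions.

\section{Sweeping on subsets of $U$ near the Martin boundary}\label{sec2}

We first recall what is needed from fine potential theory and from the
construction of $\overline U$. All of it serves as background in \cite{EF2} too.
Below, $u\in\cS(U)$, $E\subset U$, and $\hR_u^E\in\cS(U)$ is the usual sweeping
relative to $U$.

\smallskip
(A) Functions in $\cS(U)$ are finely continuous and finite q.e., and an
inequality between two of them which holds q.e.\ holds everywhere. A nonnegative
finely superharmonic function on the complement in $U$ of a polar set extends to
a function in $\cS(U)$ \cite[Theorems 9.10 and 9.14]{F1}.

\smallskip
(B) The function $\hR_u^E\le u$ is increasing and countably subadditive in $E$.
It is finely harmonic on $V\cap\{u<+\infty\}$ for every finely open
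$V\subset U\setminus E$, and
\begin{equation}\label{sweep}
\hR_u^E(x)=\int_Uu\,d\eps_x^{E\cup\complement U},\qquad x\in U.
\end{equation}
See \cite[Section 11]{F1} and \cite[Lemmas 2.3 and 2.4]{EF1}.

\smallskip
(C) An increasing sequence in $\cS(U)$ with supremum in $\cS(U)$ converges
naturally to that supremum. A decreasing sequence converges naturally to a
function in $\cS(U)$ which equals the pointwise infimum q.e.
\cite[Theorem 2.12]{EF1}, \cite[Theorem 11.8]{F1}.

\smallskip
(D) The extreme points of $B$ form the Borel set $U\cup\Delta_1(U)$, and every
$u$ equals $K\mu$ for a measure $\mu$ carried by this set. If $\nu$ is a
probability measure on $\overline U$ then $K\nu$ is its barycenter in $B$. The
function $Y\mapsto\hR_{K_Y}^E(x)$ is lower semicontinuous, and for every measure
$\nu$ on $\overline U$
\begin{equation}\label{fubini}
\hR_{K\nu}^E(x)=\int\hR_{K_Y}^E(x)\,d\nu(Y),\qquad x\in U.
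\end{equation}
See \cite[Sections 2 and 3, in particular Corollary 2.15 and Lemma 3.21]{EF1}.
Every fine potential on $U$ has the form $G_U\tau$ for a Borel measure $\tau$ on
$U$ \cite{F4}, \cite{F5}.

\smallskip
(E) The maps $y\mapsto K_y\in B$ and $y\mapsto\Phi(G_U(.,y))$ are finely
continuous on $U$, hence Borel measurable. There is an increasing sequence of
naturally compact sets $L_k\subset U$ whose fine interiors cover $U$
\cite[Lemmas 2.1 and 3.14]{EF1}. In particular, $\Delta(U)$ is a Borel set.

\smallskip
For $E\subset U$ we consider the cone
$$\Gamma(E)=\{K\nu:\nu\text{ is a measure on }\overline U
\text{ carried by }\overline E\}.$$

\begin{lemma}\label{cone} Let $E\subset U$.

{\rm(a)} $\Gamma(E)$ is naturally closed in $\cS(U)$. If
$Y\in(U\cup\Delta_1(U))\setminus\overline E$ then $K_Y\notin\Gamma(E)$.

{\rm(b)} $\hR_u^E\in\Gamma(E)$ for every $u\in\cS(U)$.
\end{lemma}

\begin{proof} (a) The set $\Gamma(E)\cap B$ consists of the barycenters of the
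probability measures on the compact set $\overline E$. It is therefore compact,
and $\Gamma(E)$ is closed because $\Phi$ is continuous. An extreme point of $B$ is
the barycenter of no probability measure other than its own Dirac measure
\cite[Corollary I.2.4]{Al}. This gives the second assertion.

(b) Put $F=E\cup\complement U$. For $M\subset\Omega$ the classical swept Green
function $g^M(x,y)=\int G_\Omega(.,y)\,d\eps_x^M$ is symmetric in $x,y$
\cite[Chapter 1.X]{Do}. For $y\in U$ we have
$G_\Omega(.,y)=G_U(.,y)+g^{\complement U}(.,y)$ on $\Omega$, where $G_U(.,y)$ is
extended by $0$ off $U$; see \cite{F2}. Integrate this identity with respect to
$\eps_x^F$. Sweeping on $F\supset\complement U$ does not change the last term, so
\eqref{sweep} gives
$$\hR_{G_U(.,y)}^E(x)=g^F(x,y)-g^{\complement U}(x,y),
\qquad x,y\in U,\ x\ne y.$$
Thus the left member is symmetric in $x,y$.

Now let $p=G_U\tau$ be a fine potential. Since $G_U>0$ and $p\not\equiv+\infty$,
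the measure $\tau$ is $\sigma$-finite. By \eqref{sweep}, Fubini's theorem and the
symmetry just shown,
$$\hR_p^E(x)=\int\hR_{G_U(.,x)}^E(y)\,d\tau(y)=G_U\tau'(x),
\qquad\tau':=\int(\eps_y^F)_{|U}\,d\tau(y).$$
The measure $\tau'$ is $\sigma$-finite for the same reason as $\tau$. Each
$\eps_y^F$ is carried by the fine closure of $F$, whose trace on $U$ lies in
$\overline E$ by (E). So $\tau'$ is carried by $\overline E$. Writing
$\Phi(G_U(.,z))\,d\tau'(z)$ as an increasing limit of finite measures, we see
that $\hR_p^E$ is an increasing limit of functions from $\Gamma(E)$. By (C) and
(a), $\hR_p^E\in\Gamma(E)$.

For general $u$, fix $y_0\in U$. The fine potentials $p_j=u\wedge jG_U(.,y_0)$
increase to $u$, and $\hR_{p_j}^E$ increases to $\hR_u^E$ by \eqref{sweep}. It
remains to apply (C) and (a) once more.
\end{proof}

\begin{lemma}\label{vanish} Let $E\subset U$ and
$Y\in(U\cup\Delta_1(U))\setminus\overline E$. Then
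$\hR_{K_Y}^{E\setminus L_k}$ decreases to $0$ at every point where $K_Y$ is
finite.
\end{lemma}

\begin{proof} The functions $h_k=\hR_{K_Y}^{E\setminus L_k}$ decrease, and they
belong to $\Gamma(E)$ by Lemma \ref{cone} (b). So their natural limit $h$ belongs
to $\Gamma(E)$, and $h=\inf_kh_k$ q.e.

Let $U'=\{K_Y<+\infty\}$ and let $V_j$ be the fine interior of $L_j$. By (B),
$K_Y-h_k$ is finely superharmonic on $V_j\cap U'$ for all $k\ge j$. As the $V_j$
cover $U$, the increasing limit $K_Y-\inf_kh_k$ is finely superharmonic on $U'$.
By (A) it extends to a function $t\in\cS(U)$, and $h+t=K_Y$ on $U$.

Since $K_Y$ is extreme, $h=cK_Y$ for some $c\ge0$. But $h\in\Gamma(E)$ and
$K_Y\notin\Gamma(E)$, so $c=0$. Hence $t=K_Y$, which means that $\inf_kh_k=0$ on
$U'$.
\end{proof}

The following proposition supplies the natural neighborhoods that we need.

\begin{prop}\label{small} Let $O\subset\overline U$ be naturally open and let
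$\nu$ be a measure carried by $(U\cup\Delta_1(U))\setminus O$. Let $x\in U$ with
$K\nu(x)<+\infty$, and let $\eps>0$. Then there is a naturally open set
$W\supset O\cap\Delta(U)$ such that $\hR_{K\nu}^{W\cap U}(x)<\eps$.
\end{prop}

\begin{proof} Since $\overline U$ is metrizable, $O=\bigcup_{j\ge1}O_j$ with
$O_j$ open and $\overline{O_j}\subset O$. Fix $j$. For $\nu$-almost every $Y$ we
have $Y\in(U\cup\Delta_1(U))\setminus\overline{O_j}$ and $K_Y(x)<+\infty$. By
Lemma \ref{vanish} and dominated convergence, with the majorant $K_Y(x)$, there
is an index $k(j)$ for which $W_j:=O_j\setminus L_{k(j)}$ satisfies
$$\hR_{K\nu}^{W_j\cap U}(x)=\int\hR_{K_Y}^{W_j\cap U}(x)\,d\nu(Y)<2^{-j}\eps.$$
The $L_k$ are compact subsets of $U$, so $W=\bigcup_jW_j$ is open and contains
$O\cap\Delta(U)$. Countable subadditivity completes the proof.
\end{proof}

\section{The minimal-fine topology and the two notions of sweeping}\label{sec3}

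The next two definitions are those of \cite{EF2}, the first being phrased in terms
of open sets.

\begin{definition}\label{mf} We call $E\subset U$ minimal-thin at
$Y\in\Delta_1(U)$ when $\hR_{K_Y}^E\ne K_Y$. A set $W\subset\overline U$ is open
in the minimal-fine topology, or mf-open, when $W\cap U$ is finely open and
$U\setminus W$ is minimal-thin at each point of $W\cap\Delta_1(U)$.
\end{definition}

This is a topology because the union of two sets minimal-thin at $Y$ is again
minimal-thin at $Y$. Indeed, $E$ is minimal-thin at $Y$ precisely when
$\hR_{K_Y}^E$ is a fine potential \cite[Lemma 4.2]{EF1}.

\begin{definition}\label{reduction} For $u\in\cS(U)$ and $A\subset\overline U$,
let $R_u^A$ be the infimum of all $v\in\cS(U)$ such that $v\ge u$ on
$(A\cup W)\cap U$ for some naturally open $W\supset A\cap\Delta(U)$. Define
${}^1R_u^A$ in the same way with mf-open sets $W$. The swept functions $\hR_u^A$
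and ${}^1\hR_u^A$ are the greatest finely lower semicontinuous minorants of
$R_u^A$ and ${}^1R_u^A$.
\end{definition}

For $A\subset U$ one may take $W=\varnothing$, so the notation is consistent with
Section \ref{sec2}.

\begin{lemma}\label{open} {\rm(a)} Every naturally open set is mf-open.

{\rm(b)} If $W$ is mf-open and $Y\in W\cap\Delta_1(U)$ then
$\hR_{K_Y}^{W\cap U}=K_Y$.
\end{lemma}

\begin{proof} (a) Let $W$ be naturally open. By (E), $W\cap U$ is finely open. A
point $Y\in W\cap\Delta_1(U)$ lies outside the closure of $E=U\setminus W$. By
Lemma \ref{cone}, $\Gamma(E)$ contains $\hR_{K_Y}^E$ but not $K_Y$, so these two
functions differ.

(b) Otherwise both $W\cap U$ and $U\setminus W$ would be minimal-thin at $Y$, and
so would their union $U$. But $\hR_{K_Y}^U=K_Y$.
\end{proof}

\begin{theorem}\label{main} For every $A\subset\overline U$ and every
$u\in\cS(U)$ we have ${}^1\hR_u^A=\hR_u^A$.

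More precisely, write $u=K\mu$ with $\mu$ carried by $U\cup\Delta_1(U)$. Choose a
Borel set $H$ with $A\cap\Delta(U)\subset H\subset\Delta(U)$ such that $\mu(H)$ is
the outer $\mu$-measure of $A\cap\Delta(U)$. Then
\begin{equation}\label{formula}
{}^1\hR_u^A=\hR_u^A
=\int_HK_Y\,d\mu(Y)+\int_{\overline U\setminus H}\hR_{K_Y}^{A\cap U}\,d\mu(Y).
\end{equation}
\end{theorem}

\begin{proof} Denote the last member of \eqref{formula} by $w$. By
\eqref{fubini},
$$w=K(1_H\mu)+\hR_{K(1_{\overline U\setminus H}\mu)}^{A\cap U}\in\cS(U).$$
Lemma \ref{open} (a) gives ${}^1\hR_u^A\le\hR_u^A$, so it suffices to prove the
following two inequalities.

\smallskip
{\it Proof that $w\le{}^1\hR_u^A$.} Let $W\supset A\cap\Delta(U)$ be mf-open, and
let $v\in\cS(U)$ majorize $u$ on $E=(A\cup W)\cap U$. Fix $x\in U$. The Borel set
$$\{Y\in H\cap\Delta_1(U):\hR_{K_Y}^E(x)<K_Y(x)\}$$
is disjoint from $A$ by Lemma \ref{open} (b). By the choice of $H$, every Borel
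subset of $H\setminus A$ is $\mu$-null. Thus $\hR_{K_Y}^E(x)=K_Y(x)$ for
$\mu$-almost every $Y\in H$. Moreover $\hR_{K_Y}^E\ge\hR_{K_Y}^{A\cap U}$ for all
$Y$, and therefore
$$v(x)\ge\hR_u^E(x)=\int\hR_{K_Y}^E(x)\,d\mu(Y)\ge w(x).$$
It follows that $w\le{}^1R_u^A$. As $w$ is finely continuous, $w\le{}^1\hR_u^A$.

\smallskip
{\it Proof that $\hR_u^A\le w$.} Fix $\eps>0$ and $x\in U$ with $u(x)<+\infty$.
The finite measure $K_Y(x)\,d\mu(Y)$ is outer regular, so there is a naturally
open set $O\supset H$ with
$$K(1_O\mu)(x)\le K(1_H\mu)(x)+\eps.$$
Put $\nu=1_{\overline U\setminus O}\mu$ and take $W$ from Proposition
\ref{small}. It is naturally open and contains $A\cap\Delta(U)$. Since
$u=K(1_O\mu)+K\nu$ and $\nu\le1_{\overline U\setminus H}\mu$, we obtain from (B)
\begin{align*}
\hR_u^A(x)\le\hR_u^{(A\cup W)\cap U}(x)
&\le K(1_O\mu)(x)+\hR_{K\nu}^{A\cap U}(x)+\hR_{K\nu}^{W\cap U}(x)\\
&\le w(x)+2\eps.
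\end{align*}
Hence the finely open set $\{\hR_u^A>w\}$ is contained in the polar set
$\{u=+\infty\}$, and so it is empty.
\end{proof}

Formula \eqref{formula} also contains the results on poles and on integral
representation in \cite[Theorem 3.8, Proposition 3.9 and Theorem 3.10]{EF2}.

\begin{cor}\label{integral} Let $A\subset\overline U$.

{\rm(a)} For $Y\in U\cup\Delta_1(U)$, the function $\hR_{K_Y}^A$ equals $K_Y$ if
$Y\in A\cap\Delta_1(U)$, and equals $\hR_{K_Y}^{A\cap U}$ otherwise.

{\rm(b)} For every measure $\mu$ carried by $U\cup\Delta_1(U)$,
$$\hR_{K\mu}^A=\int^*\hR_{K_Y}^A\,d\mu(Y).$$
When $A$ is $\mu$-measurable, this is an ordinary integral.
\end{cor}

\begin{proof} (a) Apply \eqref{formula} to the Dirac measure at $Y$, with
$H=\Delta(U)$ in the first case and $H=\Delta(U)\setminus\{Y\}$ in the second.

(b) Fix $x\in U$, take $H$ as in Theorem \ref{main}, and consider only points
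$Y\in U\cup\Delta_1(U)$. Let $f(Y)=K_Y(x)$ on $H$ and
$f(Y)=\hR_{K_Y}^{A\cap U}(x)$ off $H$, so that $\hR_{K\mu}^A(x)=\int f\,d\mu$. By
(a), the Borel function $f$ majorizes $Y\mapsto\hR_{K_Y}^A(x)$, with equality off
$H\setminus A$. If $f'$ is another Borel majorant then $\{f'<f\}$ is a Borel
subset of $H\setminus A$, hence $\mu$-null. So $\int f\,d\mu$ is the upper
integral in question. If $A$ is $\mu$-measurable then $H\setminus A$ is itself
$\mu$-null.
\end{proof}

\end{document}
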